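# Inferring Treatment Effects After an Undisclosed Test of Instrument Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instrumental variables (IV) estimate is often reported only because its first stage looked strong enough, and the reader is rarely told what "enough" was. Conditional corrections for this pre-test require the rule that was used. We show that exact inference is possible without it. In the Gaussian IV model, we construct p-values that are uniform in finite samples, at every instrument strength, after any first-stage screening that treats the instruments symmetrically. With no restriction on the screening, no valid test has power. After an F-test with an unknown threshold, our one-sided tests are uniformly most powerful among invariant tests that are similar at every threshold. With many instruments they attain the same rate as if there had been no screening, and we find the constant that is lost. When instruments are screened one at a time and the discarded ones are never seen, we characterize when the effect is identified, derive the semiparametric power bound, and attain it with an exact permutation test.

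## 1 Introduction

### 1.1 Motivation

Investigators routinely check instrument strength before estimating a treatment effect. Bi, Kang and Taylor (2020) showed that this can seriously distort tests of $H_0:\beta^*=\beta_0$. They proposed to control

$$P_{H_0}(\text{reject}\mid F\ge C_0),$$

where $F$ is the first-stage F-statistic and $C_0$ is a known threshold.

In practice the threshold is seldom known. One investigator stops at 10, another consults a table, and a referee applies a further standard. In Mendelian randomization, the reader may see only the variants that survived a significance filter. A correction for the wrong rule carries no guarantee. We therefore ask for a single test such that

$$P_{H_0}(\text{reject}\mid\text{reported})\le\alpha\quad\text{for every screening rule in a large class,}\tag{1}$$

however weak the instruments and however rarely the screen is passed. We also ask for the best such test.

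### 1.2 Why Not Condition on the Whole First Stage?

Conditioning on all the first-stage estimates would remove any screening effect. Unfortunately, it also removes the information about $\beta^*$. The reduced form identifies only the product of the effect and the first-stage coefficients. A larger effect with weaker instruments and harsher screening then explains the same data (Proposition 1).

Most screening rules, however, do not care which instrument produced which estimate. The F-statistic is unchanged by rotations of the standardized first stage, and a significance filter is unchanged by permutations of the instruments it keeps. It is enough to condition on the first stage up to these symmetries. What remains is how the first stage lines up with the statistic that is sufficient for instrument strength. This alignment has a known null distribution and is informative about $\beta^*$.

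### 1.3 Prior Work and Our Contributions

The harm from first-stage screening is documented by Hall, Rudebusch and Wilcox (1996), Andrews, Stock and Sun (2019), and Angrist and Kolesár (2024). Forchini and Hillier (2003) argued for conditioning on the observed identification statistic and studied the resulting distributions of estimators. The F-adjusted intervals of Lee et al. (2022) have unconditional coverage, which does not imply (1).

Moreira (2009) and Bi et al. (2020) condition on a known pre-test. Selective inference more generally uses a known selection rule, or randomization supplied by the analyst (Fithian, Sun and Taylor, 2014; Tian and Taylor, 2018; Bakshi et al., 2026). In Mendelian randomization, the remedies are an independent selection sample (Zhao et al., 2019) or a randomized selection step (Ma, Wang and Wu, 2023). Andrews and Kasy (2019) estimate an unknown publication rule from replications or from variation across studies.

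To our knowledge, the following results are the first to give exact and optimal IV inference from a single study whose screening rule is unknown.

1. We give exact p-values after every symmetric rule (Theorem 1).
2. After an unknown F-test, we characterize all similar tests and find the uniformly most powerful invariant ones (Theorem 2). Without screening, no such test exists in overidentified models (Andrews, Moreira and Stock, 2006).
3. We compute the price of not knowing the threshold. It is a constant factor with many weak instruments, and it is the loss of consistency with a few strong ones (Theorem 3).
4. After unknown instrument-by-instrument screening, we settle identification (Theorem 4). We also give an exact test that attains the local power bound over all valid tests (Theorem 5).

Several of our tools are borrowed. Conditioning on a sufficient statistic for instrument strength is due to Moreira (2003). Removing nuisance functions by conditioning on order statistics goes back to Kalbfleisch (1978) and Liang and Qin (2000). Weighted permutation tests appear in Rosenbaum (1984) and Berrett et al. (2020). The mixture efficiency calculation follows van der Vaart (1996). Lemma 1 is related to the expansions of Harchaoui, Liu and Pal (2024); we give a direct proof.

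## 2 IV Model and Problem Statement

### 2.1 Notation

Let $\phi$, $\Phi$ and $z_\alpha$ be the standard Normal density, distribution function and upper $\alpha$ quantile. The Euclidean norm is $|\cdot|$, and the $L^2$ norm of a random variable is $\|\cdot\|$. For a closed group $\mathcal G$ of orthogonal matrices, $dO$ is its Haar probability measure and $\mathcal Gx$ is the orbit of $x$. Tests take values in $[0,1]$.

### 2.2 Review: Model

We observe an outcome $Y\in\mathbb R^n$, a treatment $D\in\mathbb R^n$ and a fixed full-rank $n\times p$ matrix of instruments $Z$, with

$$Y=Z\gamma^*\beta^*+\xi_1,\qquad D=Z\gamma^*+\xi_2,\qquad(\xi_{i1},\xi_{i2})\overset{\rm iid}\sim N(0,\Omega).$$

As is usual in optimality theory for weak instruments, $\Omega$ is known and positive definite. Section 4.3 discusses other cases.

Let $\beta_O=\Omega_{12}/\Omega_{22}$, the limit of least squares when the instruments are irrelevant, and let $\sigma^2=\Omega_{11}-\Omega_{12}^2/\Omega_{22}$. The sufficient statistics

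$$X=\frac{(Z^TZ)^{-1/2}Z^TD}{\sqrt{\Omega_{22}}},\qquad V=\frac{(Z^TZ)^{-1/2}Z^T(Y-\beta_OD)}{\sigma}$$

are independent, with

$$X\sim N(\mu,I_p),\qquad V\sim N(b\mu,I_p),\qquad b=(\beta^*-\beta_O)\sqrt{\Omega_{22}}/\sigma .$$

Here $\mu=(Z^TZ)^{1/2}\gamma^*/\sqrt{\Omega_{22}}$ is unrestricted. The F-statistic is $F=|X|^2/p$ and the concentration parameter is $\lambda=|\mu|^2$. The squared correlation between the structural and first-stage errors is $b^2/(1+b^2)$.

The null hypothesis becomes $H_0:b=b_0$. If $b_0=0$, then $V$ is standard Normal and independent of $X$, so a chi-squared test based on $V$ is exact after any screening. From now on $b_0\ne0$.

### 2.3 Review: The Sufficient Statistic for Instrument Strength

Let $T=X+b_0V$ and $\kappa=b/b_0$. The joint density of $(X,T)$ is proportional to

$$\exp\Big\{-\frac{1+b_0^{-2}}2|x|^2-\frac{|t|^2}{2b_0^2}+\frac{x^Tt}{b_0^2}+\mu^T\big[(1-\kappa)x+\kappa t\big]\Big\}.\tag{2}$$

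Under $H_0$ we have $\kappa=1$, and $T$ is complete and sufficient for $\mu$. We divide the alternatives into

$$\mathcal B_+=\{b:0<\kappa<1\},\qquad\mathcal B_-=\{b:\kappa<0\text{ or }\kappa>1\}.$$

Thus $\mathcal B_+$ contains the effects between $\beta_O$ and $\beta_0$. Only $b=0$ and $b=b_0$ belong to neither set.

### 2.4 Problem Statement

A *screening rule* is a measurable function $\pi:\mathbb R^p\to[0,1]$ that is positive on a set of positive measure. The analysis is reported, an event we call $\mathcal R$, with probability $\pi(X)$ given the data. A test may not depend on $\pi$. Some restriction on $\pi$ is unavoidable.

**Proposition 1.** *Suppose $E_{b_0,\mu}(\tau\mid\mathcal R)\le\alpha$ for every $\mu$ and every screening rule. Then $E_{b,\mu}(\tau\mid\mathcal R)\le\alpha$ for every $b$, $\mu$ and screening rule.*

We call a rule *$\mathcal G$-symmetric* if $\pi(Ox)=\pi(x)$ for all $O\in\mathcal G$. Our goal is to achieve (1) over all such rules with as much power as possible. All proofs are in the supplementary materials.

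## 3 Method

### 3.1 Exact Conditional Null Distribution

Given $(X,T)$, let $\nu$ be the probability measure on $\mathcal G$ defined by

$$\nu(dO)\propto\exp\{(OX)^TT/b_0^2\}\,dO.$$

For any real statistic $W(x,t)$ and an independent uniform variable $\epsilon$, define

$$U=\nu\{O:W(OX,T)<W(X,T)\}+\epsilon\,\nu\{O:W(OX,T)=W(X,T)\}.\tag{3}$$

**Theorem 1 (Exact Conditional P-Values).** *Under $H_0$, for every $\mu$ and every $\mathcal G$-symmetric rule, $U$ is uniform on $[0,1]$ conditional on $\mathcal R$, $T$ and $\mathcal GX$.*

We write $\tau_+$ for the test that rejects when $U>1-\alpha$ and $\tau_-$ for the test that rejects when $U<\alpha$. Retaining the values $b_0$ with $\alpha/2\le U\le1-\alpha/2$ gives a confidence set with conditional coverage exactly $1-\alpha$. No lower bound on the probability of passing is needed.

### 3.2 Optimal Inference After an Unknown F-Test

Every rule that depends only on $F$ is symmetric under the full orthogonal group. For this group, take $W$ to be the cosine

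$$R=\frac{X^TT}{|X||T|},\qquad\text{and put}\quad\zeta=\frac{|X||T|}{b_0^2}.$$

For $p\ge2$, the pivot is a ratio of one-dimensional integrals:

$$U=\frac{\int_{-1}^{R}e^{\zeta r}(1-r^2)^{(p-3)/2}\,dr}{\int_{-1}^{1}e^{\zeta r}(1-r^2)^{(p-3)/2}\,dr}.\tag{4}$$

For $p=1$, use (3).

Call a test *threshold-similar* if $E_{b_0,\mu}(\tau\mid F>C_0)=\alpha$ for all $\mu$ and all $C_0\ge0$. Call it *invariant* if it is unchanged when $X$ and $V$ are multiplied by the same orthogonal matrix.

**Theorem 2 (Uniformly Most Powerful Tests).**

*(i) A test $\tau$ is threshold-similar if and only if $E_{H_0}(\tau\mid T,F)=\alpha$ almost surely. It then has conditional size $\alpha$ after every rule that depends only on $F$.*

*(ii) Let $\tau$ be invariant and threshold-similar. For every $\mu$ and every rule that depends only on $F$,*

$$E_{b,\mu}(\tau_+\mid\mathcal R)\ge E_{b,\mu}(\tau\mid\mathcal R)\ \text{ for }b\in\mathcal B_+,\qquad E_{b,\mu}(\tau_-\mid\mathcal R)\ge E_{b,\mu}(\tau\mid\mathcal R)\ \text{ for }b\in\mathcal B_-.$$

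Part (i) says that exactness at an unknown threshold forces conditioning on the observed value of $F$. Part (ii) says that the best test does not depend on instrument strength, on the alternative within $\mathcal B_\pm$, or on the rule that was actually used. Comparison with the constant test shows that $\tau_\pm$ are unbiased on $\mathcal B_\pm$. Without the invariance restriction, they maximize power averaged over the direction of $\mu$, since any test can be averaged over rotations.

### 3.3 The Price of Not Knowing the Threshold

Let $\varrho^2=b_0^2/(1+b_0^2)$ measure endogeneity under the null.

**Theorem 3 (Asymptotic Power).**

*(i) Suppose $p\to\infty$, $\lambda/\sqrt p\to\infty$ and $\lambda/p\to s\in[0,\infty)$. For fixed $u\ne0$, let*

$$b=b_0+u\,\frac{\sqrt{p+(1+b_0^2)\lambda}}{\lambda}.$$

*Use $\tau_+$ if $ub_0<0$ and $\tau_-$ otherwise. After any sequence of F-based rules with $\liminf P(\mathcal R)>0$, the conditional power converges to*

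$$\Phi(\sqrt{\mathsf e}\,|u|-z_\alpha),\qquad\mathsf e=\frac{\varrho^2}{2-\varrho^2+2s}.$$

*(ii) Suppose $p$ and $b\in\mathcal B_+$ are fixed, $\lambda\to\infty$ and $\pi\equiv1$. If $p\ge2$, the power of $\tau_+$ converges to*

$$P\Big\{\chi^2_{p-1}\le c_\alpha\frac{1+bb_0}{1+b^2}\Big\}<1,$$

*where $c_\alpha$ is the lower $\alpha$ quantile of $\chi^2_{p-1}$. If $p=1$, it converges to $\alpha$.*

In part (i), the one-sided score test of Kleibergen (2002) has limiting power $\Phi(|u|-z_\alpha)$ when there is no screening. So $\mathsf e$ is a relative efficiency. The condition $\lambda/\sqrt p\to\infty$ is needed for consistent testing even without screening (Mikusheva and Sun, 2022). Protection against every F-based rule therefore leaves both this boundary and the rate unchanged.

When $s=0$, the efficiency is $\varrho^2/(2-\varrho^2)$. It tends to one as endogeneity becomes severe, which is when screening does the most harm.

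Part (ii), combined with Theorem 2, is an impossibility result. With a fixed number of instruments, no invariant threshold-similar test is consistent on $\mathcal B_+$, however strong the instruments are. Section 4.3 shows that a known upper bound on the threshold removes this obstacle.

## 4 Extensions

### 4.1 Inference After Selecting Instruments by an Unknown Rule

Suppose now that $Z^TZ$ is diagonal, so $X_j$ is the first-stage z-statistic of instrument $j$. Screening returns a set $\mathcal E$ of $k$ instruments, and we see $(X_j,V_j)$ only for $j\in\mathcal E$.

We assume that the probability of returning $\mathcal E$ is unchanged when the $X_j$, $j\in\mathcal E$, are permuted. This covers significance filters with any cutoff, keeping the top few instruments, and the Lasso with a penalty chosen symmetrically from $X$. Theorem 1 then applies, conditional on $\mathcal E$, to any group of permutations of $\mathcal E$. The weights in $\nu$ involve only the reported instruments.

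To study power, we also use a *random-strength model*. The $\mu_j$ are drawn independently from an unknown law $H$, and instrument $j$ is reported independently with unknown probability $\pi(X_j)$. Given $k$, the reported pairs are independent with density

$$f(x,v)\propto\pi(x)\int\phi(x-\mu)\,\phi(v-b\mu)\,dH(\mu).\tag{5}$$

In this model $X,V,T,\mu$ without subscripts denote one reported instrument.

It may seem that $\pi$ destroys identification, since it can distort the law of $X$ arbitrarily. But it does not affect the law of $V$ given $X$. The second-order Tweedie formula (see Efron, 2011) gives $\frac d{dx}E(\mu\mid X=x)=\operatorname{Var}(\mu\mid X=x)$, and hence

$$\operatorname{Var}(V\mid X=x)-1=b\,\frac d{dx}E(V\mid X=x).$$

This equation determines $b$ whenever the derivative is nonzero.

A simple exact test uses the same information. Split $\mathcal E$ into pairs without looking at the data. Let $\mathcal G$ consist of swaps within pairs, and let $W$ count the pairs in which $X$ and $T$ have the same order. We call this the *pair test*.

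**Theorem 4 (Unbiasedness and Identification).**

*(i) For every fixed $\mu$ and every rule as above, the pair tests $\tau_\pm$ have conditional size $\alpha$ and conditional power at least $\alpha$ on $\mathcal B_\pm$.*

*(ii) In model (5), suppose $b\neq0$ and $H$ is not a point mass. For each $b_0\notin\{0,b\}$ there is $c>0$ such that $\min(U,1-U)\le e^{-ck}$ with probability tending to one as $k\to\infty$.*

*(iii) If $b=0$ or $H$ is a point mass, no test with level $\alpha$ at $b_0\ne0$ for all $(H,\pi)$ has power above $\alpha$.*

In the setting of (ii), the chi-squared test of $b_0=0$ is also consistent, because $EV^2>1$. So the effect is identified in case (ii) and cannot be learned in case (iii).

### 4.2 An Exact Test That Attains the Efficiency Bound

In model (5) under $H_0$, let $m(t)=E(\mu\mid T=t)$, and define

$$I^*=\frac1{b_0^2}\inf_{a,c}E\{Xm(T)-a(X)-c(T)\}^2,$$

where $a(X)$ and $c(T)$ range over square-integrable functions. The term $c(T)$ is the cost of not knowing $H$. The term $a(X)$ is the additional cost of not knowing $\pi$.

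The following *block test* uses neither $H$ nor $\pi$. All splits are made independently of the data.

1. Set aside $k_0=\lceil\sqrt k\rceil$ instruments as a pilot sample.
2. Fix a sequence $\psi_1,\psi_2,\ldots$ of compactly supported $C^1$ functions that is dense in $L^2$ of every finite Borel measure on $\mathbb R$. Choose $J_k\to\infty$ so slowly that $\sum_{j\le J_k}(1+\sup|\psi_j|+\sup|\psi_j'|)^4=o(k_0)$.
3. Among $\psi_1,\ldots,\psi_{J_k}$, let $\hat m$ minimize the pilot average of
$$X^2\{\psi(T)^2+2\psi'(T)-2\psi(T)V/b_0\}.\tag{6}$$
4. Divide the other instruments into blocks of size $B$, where $B\to\infty$ and $B=o(k)$, and discard any remainder. Apply (3) with permutations within blocks and $W=\sum_jX_j\hat m(T_j)$, summed over the blocks.

By Theorem 1, this test is exact for every $k$, every fixed $\mu$ and every rule in Section 4.1.

**Theorem 5 (Semiparametric Efficiency).** *In model (5), suppose $H$ has six finite moments and its support contains an interval. Then $0<I^*<\infty$. Consider the alternatives $b=b_0+u/\sqrt k$ with $u\ne0$ and $(H,\pi)$ fixed.*

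*(i) Every sequence of tests with level $\alpha$ at $b_0$ for all $(H,\pi)$ has limiting power at most $\Phi(|u|\sqrt{I^*}-z_\alpha)$.*

*(ii) The block test attains this bound, using $\tau_+$ if $ub_0<0$ and $\tau_-$ otherwise.*

The bound in (i) covers all valid tests, with no similarity or invariance restriction. To obtain consistency against fixed alternatives as well, combine the block test at level $\alpha-1/k$ with the two-sided pair test at level $1/k$. The combination is valid in finite samples and has the same local power.

### 4.3 General Covariances and Bounded Thresholds

*Heteroskedastic errors.* Suppose the first-stage and reduced-form estimates $(X,\tilde Y)$ are jointly Normal with means $(\mu,\beta^*\mu)$ and any known nonsingular covariance. Put

$$S=\tilde Y-\beta_0X,\qquad T=X-\operatorname{Cov}(X,S)\operatorname{Var}(S)^{-1}S.$$

Under $H_0$, $X$ given $T$ has a known Normal density $q(x\mid t)$ whenever $\operatorname{Cov}(X,S)$ is invertible. This excludes at most $p$ values of $\beta_0$. Theorem 1 holds with $\nu(dO)\propto q(OX\mid T)\,dO$, by the same proof. After rescaling $X$, this covers screening on any given positive definite quadratic form, including robust and effective F-statistics.

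*Estimated covariance.* In Section 2.2, the regression residuals are independent of $(X,V)$. Theorem 1 therefore also covers rules that use an estimated variance. If $\Omega$ is unknown, maximize the p-value over a $1-\delta$ confidence region for $\Omega$, as in Berger and Boos (1994). This gives $P(\text{reject},\mathcal R)\le\alpha P(\mathcal R)+\delta$.

*Bounded thresholds.* Suppose an F-based rule is known to be constant on $\{F>\bar C\}$. Use (3) when $F\le\bar C$. Otherwise use the null distribution of the likelihood ratio statistic given $T$ and $F>\bar C$, as for a known pre-test. Both branches are exact. For fixed $p$, under local alternatives with $\lambda\to\infty$, the null probability of $F\le\bar C$ given $T$ tends to zero. The procedure then agrees asymptotically with the usual conditional likelihood ratio test.

## 5 Conclusion

A reader can correct exactly for a test of instrument strength without knowing which test was run, provided it treated the instruments symmetrically. We found the optimal corrections for unknown F-tests and for unknown selection of individual instruments. With many weak instruments the cost is a constant factor. With a few strong instruments, some knowledge of the threshold is indispensable for consistent invariant similar tests.

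The results have limits. Exactness uses Gaussian reduced-form estimates, and the optimality results use homoskedastic errors with known covariance. The information comes from overidentifying restrictions, so direct effects of instruments or heterogeneous treatment effects would be mistaken for signal. Rules without a known symmetry, such as the Lasso with general correlated instruments, are not covered.

## Supplementary Materials

### A.1 Proof of Proposition 1

Fix $(b,\mu,\pi)$ and put $\mu'=b\mu/b_0$. Then $V$ has the same law under $(b,\mu)$ and $(b_0,\mu')$. For large $N$, let

$$\pi_N(x)=c_N\,\pi(x)\,\mathbb I(|x|\le N)\exp\{(\mu-\mu')^Tx\},$$

where $c_N>0$ is small enough that $\pi_N\le1$. The reported data under $(b_0,\mu',\pi_N)$ have the same law as the reported data under $(b,\mu,\pi)$ conditioned on $|X|\le N$. Hence $E_{b,\mu}(\tau\mid\mathcal R,|X|\le N)\le\alpha$. Let $N\to\infty$. ∎

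### A.2 Proof of Theorem 1

Let $q(x\mid t)$ be the null density of $X$ given $T=t$, which does not depend on $\mu$. Given $T=t$ and $\mathcal R$, the density of $X$ is proportional to $\pi(x)q(x\mid t)$. For bounded $h$, define the $\mathcal G$-invariant function

$$\bar h(x)=\frac{\int h(Ox)\,q(Ox\mid t)\,dO}{\int q(Ox\mid t)\,dO}.$$

Lebesgue measure and $\pi$ are invariant. So, for every bounded invariant $a$,

$$\int a\,\pi\,h\,q\,dx=\int a(x)\pi(x)\bar h(x)\int q(Ox\mid t)\,dO\,dx=\int a\,\pi\,\bar h\,q\,dx.$$

Thus $\bar h(X)$ is the conditional expectation of $h(X)$ given $(\mathcal R,T,\mathcal GX)$. By (2), $q(Ox\mid t)$ is proportional in $O$ to $\exp\{(Ox)^Tt/b_0^2\}$. Therefore (3) is the randomized probability integral transform of $W$ under its conditional law. ∎

### A.3 Proof of Theorem 2

(i) If $\tau$ is threshold-similar, then $E_{b_0,\mu}\{(\tau-\alpha)\mathbb I(F>C_0)\}=0$ for all $\mu$. Sufficiency and completeness of $T$ give

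$$E\{(\tau-\alpha)\mathbb I(F>C_0)\mid T\}=0$$

almost surely, simultaneously for all rational $C_0\ge0$. These events are closed under intersection and generate $\sigma(F)$, so $E(\tau\mid T,F)=\alpha$. Conversely, this identity gives $E\{(\tau-\alpha)\pi(X)\}=0$ for every F-based rule.

(ii) An invariant test is a function of $(|X|,|T|,R)$. By (i), it has null size $\alpha$ given $(|X|,|T|)$. Let $\Psi(y)$ be the moment generating function of one coordinate of a uniform point on the unit sphere. It is even and convex, hence nondecreasing on $[0,\infty)$.

Average (2) over simultaneous rotations of $x$ and $t$. Given $(|X|,|T|)$, the likelihood ratio of $R$ under $(b,\mu)$ relative to its null law is then proportional to

$$\Psi\Big(|\mu|\sqrt{(1-\kappa)^2|X|^2+\kappa^2|T|^2+2\kappa(1-\kappa)|X||T|R}\Big).$$

This is nondecreasing in $R$ on $\mathcal B_+$ and nonincreasing on $\mathcal B_-$. By the Neyman–Pearson lemma, $\tau_\pm$ maximizes power at each value of $(|X|,|T|)$. An F-based rule changes only the marginal law of $(|X|,|T|)$, so the inequality survives conditioning on $\mathcal R$. ∎

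### A.4 Proof of Theorem 3

(i) Put $\sigma_0^2=1+b_0^2$, $S=(V-b_0X)/\sigma_0$ and $\bar T=T/\sigma_0$. These vectors are independent and Normal with identity covariance. Their means are $(b-b_0)\mu/\sigma_0$ and $(1+bb_0)\mu/\sigma_0$. Let

$$K=S^T\bar T/|\bar T|,\qquad Q=|S|^2-K^2.$$

Given $\bar T$, the variables $K$ and $Q$ are independent. The first is $N(u_p,1)$, with $u_p=(b-b_0)\mu^T\bar T/(\sigma_0|\bar T|)$. The second is chi-squared with $p-1$ degrees of freedom and noncentrality at most $(b-b_0)^2\lambda=o(\sqrt p)$.

Since $b\to b_0$ and $\lambda\to\infty$, in probability

$$u_p\to u,\qquad|\bar T|^2/p\to\omega^2:=1+\sigma_0^2s.$$

It suffices to argue along deterministic values of $\bar T$ with these limits.

Write $Q$ as a central $\chi^2_{p-2}$ variable plus an independent term that is $o_P(\sqrt p)$. By Scheffé's lemma, $(Q-p)/\sqrt{2p}$ converges in total variation to a standard Normal variable $J$.

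We have $X=(\bar T-b_0S)/\sigma_0$. Therefore

$$X^TT=|\bar T|^2-b_0|\bar T|K,\qquad\sigma_0^2|X|^2=(|\bar T|-b_0K)^2+b_0^2Q.$$

Given $\bar T$, conditioning on $F$ is thus the same as conditioning on

$$N=-2\frac{|\bar T|}{\sqrt p}K+b_0\frac{Q-p}{\sqrt p}+b_0\frac{K^2}{\sqrt p}.$$

Moreover, $U$ is the null conditional distribution function of $-\operatorname{sign}(b_0)K$, evaluated at its observed value.

For fixed $K$, the variable $N$ is affine in $Q$. It follows that $(K,N)$ converges in total variation to $(K_\infty,\,-2\omega K_\infty+\sqrt2b_0J)$. Here $K_\infty$ is independent of $J$, and is $N(u,1)$ under the alternative and $N(0,1)$ under the null.

The expected total variation distance between two conditional laws is at most twice the distance between the joint laws. Also, the alternative limit is absolutely continuous with respect to the null limit. We may therefore compute $U$, up to $o_P(1)$, from the limiting null Normal law.

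In that law, the variance of the first coordinate given the second is

$$\frac{2b_0^2}{2b_0^2+4\omega^2}=\mathsf e.$$

Under the alternative, the regression residual is $N(u\mathsf e,\mathsf e)$ and is independent of the second coordinate. Hence the probability of rejection given $(\bar T,F)$ converges in probability to $\Phi(\sqrt{\mathsf e}|u|-z_\alpha)$. Multiply by $\pi(X)$, take expectations and divide by $P(\mathcal R)$.

(ii) Here $1+bb_0>0$, so $|T|/|X|\to1+bb_0$, $R\to1$ and $\zeta\to\infty$ in probability. Suppose $p\ge2$. Substituting $y=2\zeta(1-r)$ in (4) shows that the null conditional law of $2\zeta(1-R)$ tends to $\chi^2_{p-1}$.

Let $V_\perp$ be the component of $V$ orthogonal to $X$. It is also that component of $V-bX\sim N(0,(1+b^2)I_p)$. Since $X/|X|-\mu/|\mu|\to0$, we have $|V_\perp|^2\Rightarrow(1+b^2)\chi^2_{p-1}$. As $1-R^2=b_0^2|V_\perp|^2/|T|^2$,

$$2\zeta(1-R)=\frac2{1+R}\,\frac{|X|}{|T|}\,|V_\perp|^2\ \Rightarrow\ \frac{1+b^2}{1+bb_0}\,\chi^2_{p-1}.$$

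The test $\tau_+$ rejects for small values of this statistic, which gives the limit.

If $p=1$, then $R=1$ with probability tending to one, and the null conditional probability of $R=1$ also tends to one. Hence $U-\epsilon\to0$ in probability. ∎

### A.5 Proof of Theorem 4

(i) Condition on $\mathcal E$, on all unpaired coordinates, and on the unordered $X$ values and unordered $T$ values in each pair. The screening probability is constant over the remaining arrangements. By (2), the pairs are then independent.

For one pair, let $\Delta_x,\Delta_t>0$ be the absolute differences, and let $d$ be half the difference of its two strengths. Summing (2) over the four arrangements shows that the odds of $X$ and $T$ having the same order are

$$\exp\Big(\frac{\Delta_x\Delta_t}{b_0^2}\Big)\;\frac{\cosh[d\{(1-\kappa)\Delta_x+\kappa\Delta_t\}]}{\cosh[d\{(1-\kappa)\Delta_x-\kappa\Delta_t\}]}.\tag{7}$$

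The ratio equals one under $H_0$. It is at least one on $\mathcal B_+$ and at most one on $\mathcal B_-$, strictly so if $d\ne0$. Thus $W$ is stochastically larger than under the null on $\mathcal B_+$ and smaller on $\mathcal B_-$. This proves unbiasedness. The size follows from Theorem 1.

(ii) Reported instruments have $d\ne0$ with positive probability. By (7) and the law of large numbers, $(W-E_\nu W)/k$ converges to a nonzero constant. Under $\nu$, the count is a sum of at most $k/2$ independent Bernoulli variables. Hoeffding's inequality gives the claim.

(iii) In either case, the reported $V$ is $N(v_0,1)$ for some $v_0$ and is independent of $X$. Let $f_X$ be the reported density of $X$, and put $\mu'=v_0/b_0$. Under the null, take $H$ to be the point mass at $\mu'$. Take the rule proportional to $f_X(x)/\phi(x-\mu')$ on $[-N,N]$ and zero elsewhere; this ratio is bounded on $[-N,N]$. The resulting reported law converges to the alternative in total variation as $N\to\infty$. ∎

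### A.6 A Projection Lemma

In model (5) under $H_0$, the law $P$ of $(X,T)$ has density proportional to

$$\pi(x)\exp\Big\{-\frac{x^2}2-\frac{(t-x)^2}{2b_0^2}\Big\}M(t),\qquad M(t)=\int e^{\mu t-(1+b_0^2)\mu^2/2}\,dH(\mu).\tag{8}$$

Here $m=(\log M)'$, which is strictly increasing if $H$ is not a point mass. Let $\mathcal A$ be the closure in $L^2(P)$ of the sums $a(X)+c(T)$ with square-integrable terms. For $B$ independent draws $\Xi_j=(X_j,T_j)$, let $\mathcal O_B$ be generated by all the $T_j$ and the unordered $X_j$.

**Lemma 1.**

*(a) A function $h\in L^2(P)$ belongs to $\mathcal A$ if and only if it is almost surely a measurable function of $X$ plus a measurable function of $T$.*

*(b) If $g\perp\mathcal A$, then $\big\|E\{\sum_{j\le B}g(\Xi_j)\mid\mathcal O_B\}\big\|^2=o(B)$.*

*Proof.* For $h\in L^2(P)$, let

$$K_h(\Xi_1,\Xi_2)=h(\Xi_1)+h(\Xi_2)-E\{h(\Xi_1)+h(\Xi_2)\mid\mathcal O_2\}.$$

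By (8),

$$K_h=\frac{h(X_1,T_1)+h(X_2,T_2)-h(X_1,T_2)-h(X_2,T_1)}{1+\exp\{(X_1-X_2)(T_1-T_2)/b_0^2\}}.$$

This kernel is symmetric and centered, and $\|K_h\|^2\le2\|h\|^2$. Define $(\mathcal Kh)(\Xi_1)=E(K_h\mid\Xi_1)$. For $h,\tilde h\in L^2(P)$,

$$\langle\mathcal Kh,\tilde h\rangle=\tfrac12E(K_hK_{\tilde h}).$$

So $\mathcal K$ is bounded and self-adjoint, and $\mathcal Kh=0$ exactly when $K_h=0$. In particular, $\mathcal A\subset\ker\mathcal K$.

The law $P$ is equivalent to Lebesgue measure on the product set $\{\pi>0\}\times\mathbb R$. If $K_h=0$, Fubini's theorem therefore gives $h=a(X)+c(T)$ with measurable $a,c$.

Next take any $h\in L^2(P)$ of this form, and clip $a$ and $c$ to $[-N,N]$. Clipping is odd and 1-Lipschitz, so the clipped sum is bounded by $|h|$. By dominated convergence, $h\in\mathcal A$. This proves (a) and shows that $\ker\mathcal K=\mathcal A$. Consequently the range of $\mathcal K$ is dense in $\mathcal A^\perp$.

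Now consider

$$\Gamma=\frac1{B-1}\sum_{i<j}K_h(\Xi_i,\Xi_j).$$

Each summand has mean zero given $T_i$, $T_j$, the unordered pair $\{X_i,X_j\}$ and all the other draws. Hence $E(\Gamma\mid\mathcal O_B)=0$. Hoeffding's decomposition gives $\Gamma=\sum_j\mathcal Kh(\Xi_j)+\Gamma'$, with

$$\|\Gamma'\|^2\le\frac B{2(B-1)}\|K_h\|^2\le2\|h\|^2.$$

Both $g$ and $\mathcal Kh$ are centered, so

$$B^{-1/2}\Big\|E\Big\{\sum_jg(\Xi_j)\,\Big|\,\mathcal O_B\Big\}\Big\|\le\|g-\mathcal Kh\|+\sqrt{2/B}\,\|h\|.$$

Let $B\to\infty$, and then let $\mathcal Kh\to g$. ∎

### A.7 Proof of Theorem 5

The moment assumption gives $Xm(T)\in L^2(P)$. Let $g$ be its projection on $\mathcal A^\perp$, so that $I^*=\|g\|^2/b_0^2$. Since $m$ is strictly increasing, $(x-x')\{m(t)-m(t')\}\neq0$ almost everywhere. So $xm(t)$ is not additive, and $g\ne0$ by Lemma 1(a).

**Step 1: Scores.** Consider the law of a reported triple $(\mu,X,V)$. Perturb $b_0$ to $b_0+\delta$, or perturb the nuisance functions so that

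$$\pi_\delta\propto\{1+\delta a(x)\}\pi,\qquad dH_\delta\propto\{1+\delta h(\mu)\}\,dH,$$

with $a$ and $h$ bounded. These paths are differentiable in quadratic mean. Their scores are $\mu(V-b_0\mu)$ and $a(X)+h(\mu)$, the latter after centering.

Differentiability in quadratic mean is preserved when a variable is unobserved, and the new score is the conditional expectation of the old one (van der Vaart, 1998, Lemma 25.34). The law of $\mu$ given $(X,V)$ depends only on $T$. The observed score for $b$ is therefore

$$\ell=Vm(T)-b_0E(\mu^2\mid T)=-Xm(T)/b_0+\text{a square-integrable function of }T.$$

The nuisance scores are the centered versions of $a(X)+E\{h(\mu)\mid T\}$.

The functions $E\{h(\mu)\mid T\}$ are dense among square-integrable functions of $T$. To see this, suppose $c(T)$ is orthogonal to all of them. Then, for $H$-almost every $\mu$,

$$\int c(t)\,w(t)\,e^{\mu t-t^2/\{2(1+b_0^2)\}}\,dt=0,\qquad w(t)=\int\pi(x)q(x\mid t)\,dx>0,$$

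and the integral converges absolutely. This Laplace transform is analytic in the interior of its interval of convergence. It vanishes on a dense subset of an interval, so $c=0$.

The nuisance scores are thus dense in the centered part of $\mathcal A$.

**Step 2: The power bound.** Compare the alternative $(b_0+u/\sqrt k,H,\pi)$ with the null $(b_0,H_\delta,\pi_\delta)$, where $\delta=u/\sqrt k$. Let $\eta$ be the nuisance score of this path. By local asymptotic normality, under this null sequence the log likelihood ratio converges to $N(-v^2/2,v^2)$, where $v=|u|\,\|\ell-\eta\|$.

The Neyman–Pearson lemma bounds the limiting power by $\Phi(v-z_\alpha)$. By Step 1, the infimum of $\|\ell-\eta\|$ is $\|g\|/|b_0|$. This proves (i).

**Step 3: The pilot estimate.** By (8), the derivative in $t$ of the log density is $m(t)-v/b_0$, where now $v=(t-x)/b_0$. Integration by parts in $t$ gives

$$E\{X^2\psi(T)m(T)\}=E[X^2\{\psi(T)V/b_0-\psi'(T)\}].$$

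So the expectation of (6) equals $\|X\{\psi(T)-m(T)\}\|^2$ minus a constant that does not depend on $\psi$.

We have $E\{X^4(1+V^2)\}<\infty$. Chebyshev's inequality and the choice of $J_k$ show that the pilot averages converge uniformly over $\psi_1,\ldots,\psi_{J_k}$. Since the sequence is dense,

$$\|X\{\hat m(T)-m(T)\}\|\to0$$

in probability under the null. Here and below, norms involving $\hat m$ hold the pilot sample fixed.

**Step 4: The permutation distribution.** Let $\mathcal O$ be generated by the pilot sample, the remainder, and the fields $\mathcal O_B$ of all blocks. For $h\in L^2(P)$, put

$$L(h)=k^{-1/2}\Big[\sum_jh(\Xi_j)-E\Big\{\sum_jh(\Xi_j)\,\Big|\,\mathcal O\Big\}\Big],$$

with sums over the blocks. Then $\|L(h)\|\le\|h\|$. Also, $L$ vanishes on additive functions and hence on $\mathcal A$.

By Step 3, the conditional second moment of $L(X\hat m)-L(g)$ given $\mathcal O$ tends to zero in probability. The blocks are independent, so Lemma 1(b) gives

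$$L(g)=k^{-1/2}\sum_jg(\Xi_j)+o_P(1).$$

Given $\mathcal O$, the statistic $L(g)$ is a sum of independent centered block terms. Let $A_l$ be $B^{-1/2}$ times the conditionally centered sum of $g$ over block $l$. The $A_l$ are independent and identically distributed, and Lemma 1(b) gives $EA_l^2\to\|g\|^2$.

The variables $\{B^{-1/2}\sum_{j\le B}g(\Xi_j)\}^2$ are uniformly integrable, by the central limit theorem and their constant means. Hence so are the $A_l^2$ and their conditional expectations. The number of blocks tends to infinity. The conditional variance of $L(g)$ therefore tends to $\|g\|^2$, and the conditional Lindeberg condition holds, both in probability.

The conditional law of $L(X\hat m)$ thus converges in probability to $N(0,\|g\|^2)$. By Theorem 1, this is the centered and scaled permutation law of $W$. It follows that

$$U=\Phi\Big(\frac1{\|g\|\sqrt k}\sum_jg(\Xi_j)\Big)+o_P(1).$$

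This expansion also holds under the contiguous alternatives. Since $E(g\ell)=-\|g\|^2/b_0$, Le Cam's third lemma shows that the argument of $\Phi$ converges to $N(-u\|g\|/b_0,1)$. This proves (ii). ∎

## References

Andrews, D. W. K., Moreira, M. J. and Stock, J. H. (2006). Optimal two-sided invariant similar tests for instrumental variables regression. *Econometrica*, 74.

Andrews, I. and Kasy, M. (2019). Identification of and correction for publication bias. *American Economic Review*, 109.

Andrews, I., Stock, J. H. and Sun, L. (2019). Weak instruments in instrumental variables regression: theory and practice. *Annual Review of Economics*, 11.

Angrist, J. and Kolesár, M. (2024). One instrument to rule them all: the bias and coverage of just-ID IV. *Journal of Econometrics*, 240.

Bakshi, S., Gao, L., Gao, Z. and Panigrahi, S. (2026). Flexible inference for winners with conditional validity. arXiv:2607.18545.

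Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association*, 89.

Berrett, T. B., Wang, Y., Barber, R. F. and Samworth, R. J. (2020). The conditional permutation test for independence while controlling for confounders. *Journal of the Royal Statistical Society B*, 82.

Bi, N., Kang, H. and Taylor, J. (2020). Inferring treatment effects after testing instrument strength in linear models. arXiv:2003.06723.

Efron, B. (2011). Tweedie's formula and selection bias. *Journal of the American Statistical Association*, 106.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Forchini, G. and Hillier, G. (2003). Conditional inference for possibly unidentified structural equations. *Econometric Theory*, 19.

Hall, A. R., Rudebusch, G. D. and Wilcox, D. W. (1996). Judging instrument relevance in instrumental variables estimation. *International Economic Review*, 37.

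Harchaoui, Z., Liu, L. and Pal, S. (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli*, 30.

Kalbfleisch, J. D. (1978). Likelihood methods and nonparametric tests. *Journal of the American Statistical Association*, 73.

Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. *Econometrica*, 70.

Lee, D. S., McCrary, J., Moreira, M. J. and Porter, J. (2022). Valid t-ratio inference for IV. *American Economic Review*, 112.

Liang, K.-Y. and Qin, J. (2000). Regression analysis under non-standard situations: a pairwise pseudolikelihood approach. *Journal of the Royal Statistical Society B*, 62.

Ma, X., Wang, J. and Wu, C. (2023). Breaking the winner's curse in Mendelian randomization: rerandomized inverse variance weighted estimator. *Annals of Statistics*, 51.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. *Review of Economic Studies*, 89.

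Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. *Econometrica*, 71.

Moreira, M. J. (2009). Tests with correct size when instruments can be arbitrarily weak. *Journal of Econometrics*, 152.

Rosenbaum, P. R. (1984). Conditional permutation tests and the propensity score in observational studies. *Journal of the American Statistical Association*, 79.

Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Annals of Statistics*, 46.

van der Vaart, A. W. (1996). Efficient maximum likelihood estimation in semiparametric mixture models. *Annals of Statistics*, 24.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Zhao, Q., Chen, Y., Wang, J. and Small, D. S. (2019). Powerful three-sample genome-wide design and robust statistical inference in summary-data Mendelian randomization. *International Journal of Epidemiology*, 48.
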